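# Functional additive regression in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the functional additive regression (FAR) model can be fitted in polynomial time. In this model a scalar response depends on a few of $p$ functional predictors, each through an unknown link applied to an unknown projection. For correlated Gaussian predictors with known covariance, the answer is governed by the number, $L$, of turning points of the links. Suppose the links have $m$ derivatives, and let $n^{-\alpha}+n^{-1}\log p$ be the minimax rate for the squared error of a component. We give a polynomial-time algorithm whose error, up to logarithmic factors, is $n^{-\alpha}+n^{-(2m+1)/(2m+2L)}+n^{-1}\log p$. It needs no initial estimate and no lower bound on the signal strength. We then prove that no polynomial-time estimator improves the middle exponent, unless worst-case lattice problems have efficient quantum algorithms. Thus monotone and unimodal links can be fitted efficiently at the minimax rate. In the standard twice differentiable setting, a second turning point lowers the best attainable exponent from $4/5$ to $5/8$.

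## 1. Introduction

Many studies record a scalar response together with a large collection of curves. For such data Fan, James and Radchenko [7] proposed the *functional additive regression* model, or FAR,

$$
Y_i=\sum_{j=1}^p f_j(X_{ij})+\varepsilon_i,\qquad f_j(x)=g_j\Big(\int\beta_j(t)x(t)\,dt\Big),\qquad i=1,\dots,n. \tag{1}
$$

Here $p$ may be far larger than $n$, and at most $s$ components are nonzero. The directions $\beta_j$ are learned from the response, so only the univariate links $g_j$ have to be smoothed. When $p=1$ this is the functional single index model, for which Chen, Hall and Müller [4] obtained polynomial rates.

FAR is meant to be both accurate and fast, but the two properties have not been established for the same estimator. The nonlinear theory in [7] concerns the global minimizer of a nonconvex criterion, and the alternating algorithm used there is not known to find it. Without the projections the problem is convex and its optimal rates are known [17]. With them, recent guarantees for first-order methods in additive index models concern stationary points [16].

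More is known for a single index of a vector predictor. Gaïffas and Lecué [8] attain the minimax rate by aggregating over a lattice of directions, at a cost exponential in the dimension. Lanteri, Maggioni and Vigogna [15] attain it efficiently, in fixed dimension, for coarsely monotone links. Efficient high-dimensional algorithms for monotone links, without minimax rates, appear in [13, 20, 21]. On the negative side, Damian et al. [6] bound the sample size that statistical query and low-degree methods need for a fixed link. Song, Zadik and Bruna [18] show that rapidly oscillating periodic links are hard for all efficient algorithms under a lattice assumption, and they ask for such results without periodicity. These papers do not identify the best efficient rate for the link classes lying between the monotone and periodic extremes. Nor do they treat many correlated functional predictors.

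In this paper we find that rate, for Gaussian predictors with known covariance. There are three contributions.

First, we give a polynomial-time algorithm for (1) that attains the minimax rate, up to logarithmic factors, for monotone and unimodal links. It also attains that rate for links of any shape whose signal is not small. The bound holds for every component simultaneously, and all noise predictors are removed. To our knowledge this is the first guarantee of its kind for FAR.

Second, we show that the same algorithm has error exponent at least the smaller of the minimax exponent and $(2m+1)/(2m+2L)$ when the links have $L$ turning points. The key step is an inequality that bounds the variation of such a link by its low frequency content.

Third, we prove that no polynomial-time estimator has a better exponent, assuming the worst-case hardness of lattice problems. The hard link is a single narrow bump, which is not periodic. The upper and lower bounds match for every $L$.

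Section 2 describes the algorithm and Section 3 states the results. Section 4 discusses their scope. Details and proofs are in the appendices.

## 2. Multiscale functional additive regression

### 2.1. Functional index models

The observations are independent copies of $(X_1,\dots,X_p,Y)$. Write the Karhunen–Loève expansion of the $j$th predictor as $X_j=\sum_k\lambda_{jk}^{1/2}Z_{jk}\psi_{jk}$. The scores $Z_j=(Z_{j1},Z_{j2},\dots)$ form a sequence of independent standard normal variables, and scores of different predictors may be correlated. We scale each index to have unit variance, so that

$$
f_j=g_j(\langle u_j,Z_j\rangle),\qquad u_{jk}=\lambda_{jk}^{1/2}\int\beta_j\psi_{jk},\qquad \|u_j\|=1 .
$$

If $\lambda_{jk}\le k^{-2a}$ and $\int\beta_j^2\le B^2$, then

$$
\sum_k k^{2a}u_{jk}^2\le B^2. \tag{2}
$$

We assume (2) for some $a>1/2$, and we assume that the links have $m\ge1$ bounded derivatives. The smoothness assumptions of [7] correspond to $a=m=2$.

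A link has *at most $L$ turning points* if the line can be split into $L+1$ intervals on each of which it is monotone. Thus $L=0$ gives the monotone links, and $L=1$ includes the unimodal ones. Two exponents appear throughout:

$$
\alpha=\min\Big\{\frac{2m}{2m+1},\frac{2a}{2a+1}\Big\},\qquad \kappa_L=\frac{2m+1}{2m+2L}.
$$

We write $\|\cdot\|$ for both Euclidean and population $L^2$ norms, and $P_d$ for projection onto the first $d$ coordinates. The symbols $\xi,\xi'$ denote fresh standard normal variables or vectors, and $\varphi$ is the standard normal density. Norms of univariate functions are taken with respect to $\varphi$.

### 2.2. Decoupling the predictors

We first convert (1) into a regression on one predictor. Keep the first $q=\lceil n^{3/a}\rceil$ scores of each predictor. In this subsection $Z_j$ denotes the retained scores of predictor $j$, and $Z_{-j}$ those of all the others. Let $C_j$ be the covariance matrix of $E[Z_j\mid Z_{-j}]$. Put $J=\lceil2\Lambda\log n\rceil$, where $\Lambda$ is the eigenvalue bound in Condition 1 of Appendix B.

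Given an observation with response $\tilde Y$, draw $t$ uniformly from $\{0,\dots,J-1\}$, and draw a fair sign $\varsigma$. If $\varsigma=1$, start from $z=Z_j$. If $\varsigma=-1$, start from a fresh draw from the law of $Z_j$ given $Z_{-j}$. Apply the Gibbs step

$$
z\mapsto C_jz+(I-C_j^2)^{1/2}\xi
$$

$t$ times, call the result $Z^*$, and set $Y^*=2J\varsigma\tilde Y$.

A function of $Z_{-j}$ contributes equally under the two signs, so it cancels. The contributions of $f_j$ telescope over $t$. Lemma 1 shows that the regression of $Y^*$ on $Z^*$ is $f_j$, up to a negligible error.

This construction simulates the Neumann series of the alternating conditional expectation operator [1], using conditional resampling as in [3]. A different way of isolating one additive component, by debiasing, is developed in [9].

### 2.3. Fitting a single predictor

Now consider one predictor, with regression function $f=g(\langle u,Z\rangle)$. Suppose we have a unit vector $v$ within distance $\delta$ of $u$. Set

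$$
h=n^{-\alpha/(2m)},\qquad \theta=\max(\delta,h),\qquad d=d(\delta)=\lceil(8B/\delta)^{1/a}\rceil ,
$$

and suppose that $P_dv=v$. With $\bar\theta=(1-\theta^2)^{1/2}$, define the independent Gaussian variables

$$
U=\bar\theta\langle v,Z\rangle+\theta\xi,\qquad \eta=\theta\langle v,Z\rangle-\bar\theta\xi,\qquad Z^\perp=Z-\langle v,Z\rangle v .
$$

Let $r=\langle u,v\rangle$ and $\Gamma(U)=E[g'(\langle u,Z\rangle)\mid U]$. Gaussian integration by parts gives

$$
E[f\eta\mid U]=r\theta\,\Gamma(U),\qquad E[fZ^\perp\mid U]=\Gamma(U)(u-rv). \tag{3}
$$

The first identity lets us estimate $\Gamma$ up to scale. Call the normalized estimate $\phi$, and use it as a weight in

$$
y_0=E[f\phi(U)\eta],\qquad y=E[f\phi(U)P_dZ^\perp].
$$

By (3), $v+\theta y/y_0=P_du/r$ whenever $y_0\neq0$. Our *update* replaces $y_0$ and $y$ by estimates and normalizes the resulting vector.

Iterated average derivative estimation goes back to [11]. The injection of Gaussian noise with decreasing variance is due to Zarifis et al. [21], who used it for a known monotone link. Unknown monotone links are treated in [20].

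**Algorithm 1 (single predictor).**

0. Put $\delta_0=(\log n)^{-1/2}$ and $I=\lceil\log_2n\rceil$. Construct a set $\mathcal N$ of unit vectors that approximates every possible $u$ within $\delta_0$.
1. For each $v_0\in\mathcal N$ and $i=0,\dots,I-1$, obtain $v_{i+1}$ by updating $v_i$ with $\delta=\delta_i=2^{-i}\delta_0$.
2. Fit a piecewise polynomial link, with bandwidth $h$, along every direction obtained.
3. Choose among these fits and the zero function by least squares on held-out data, with a penalty $\lambda_n$ for a nonzero fit.

Because of (2), the set $\mathcal N$ has only $n^{o(1)}$ elements. We also consider the *exhaustive version*, which starts from $\delta_0=h$. It does not run in polynomial time and serves only as a benchmark.

### 2.4. Combining the fits

The other components still add variance to $Y^*$. Backfitting removes it.

**Algorithm 2 (multiscale FAR).** Start with all $\hat f_j=0$. For $\ell=0,\dots,I$, take a fresh part of the sample and do the following.

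1. For each $j$, form the partial residuals $Y-\sum_{k\ne j}\hat f_k$. Clip them at $\pm C V_\ell^{1/2}\log n$, where $V_\ell=\max(2,n2^{-\ell})$.
2. Decouple predictor $j$ as in Section 2.2, and apply Algorithm 1 to the resulting pairs.
3. Replace all the $\hat f_j$ by the new fits.

The algorithm uses neither $L$ nor $s$. Appendix A specifies the remaining details.

## 3. Theory

Let $S=\{j:f_j\ne0\}$, and let $s\ge\max(1,|S|)$. Condition 1, in Appendix B, collects the model assumptions. Condition 2, in Appendix C, is the computational assumption. Constants may depend on $a,m,L$ and on the constants in Condition 1.

### 3.1. Upper bounds

**Theorem 1.** *Suppose Condition 1 holds. Suppose also that, for each $j\in S$, either $g_j$ has at most $L$ turning points or $\|f_j\|\ge(\log n)^{-1/2}$. Put*

$$
r_n=n^{-\alpha}+n^{-\kappa_L}+\frac{\log p}{n}.
$$

*There is a constant $C$ such that, if $n\ge C$ and $s\,r_n(\log n)^C\le1$, then with probability at least $1-1/n$ the output of Algorithm 2 satisfies*

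1. *$\hat f_j=0$ for every $j\notin S$;*
2. *$\max_j\|\hat f_j-f_j\|^2\le r_n(\log n)^C$;*
3. *$\|\sum_j(\hat f_j-f_j)\|^2\le\Lambda s\,r_n(\log n)^C$.*

*The running time is polynomial in $n$ and $p$. For the exhaustive version, conclusions 1–3 hold under Condition 1 and the bound on $s$ alone, with the term $n^{-\kappa_L}$ deleted from $r_n$.*

In particular, $S$ is recovered exactly when $\min_{j\in S}\|f_j\|^2>r_n(\log n)^C$. Since $\kappa_1>\alpha$, we also obtain the following.

**Corollary 1.** *Suppose Condition 1 holds, and each nonzero component has a monotone link, a unimodal link, or norm at least $(\log n)^{-1/2}$. Then Theorem 1 holds, in polynomial time, with $r_n=n^{-\alpha}+n^{-1}\log p$.*

The corollary covers every model whose components do not change with $n$, whatever the shape of the links. For $a=m=2$ it bounds $\sum_j\|\hat f_j-f_j\|$ by $s\{n^{-2/5}+(\log p/n)^{1/2}\}$, up to logarithms. The bound in [7], for the global minimizer and under different design assumptions, has $s^{11/10}n^{-2/5}$ as its first term.

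### 3.2. Lower bounds

A standard argument shows that the rate in Corollary 1 is minimax.

**Theorem 2.** *Let $\log p\le n$. There is a constant $c>0$ such that, for large $n$ and every estimator,*

$$
\max_j\|\hat f_j-f_j\|^2\ge c\,(n^{-\alpha}+n^{-1}\log p)
$$

*with probability at least $1/2$ under some model satisfying Condition 1. The model can be taken to have one signal predictor, a monotone link and standard normal errors.*

We turn to the term $n^{-\kappa_L}$. A *polynomial-time estimator* is a randomized algorithm that reads scores as needed, runs in time polynomial in $n$ and $p$, and returns programs that evaluate the fits in polynomial time. The fits need not have index form. As in [2], real numbers are handled to polynomially many bits and rounding errors are suppressed.

**Theorem 3.** *Suppose Condition 2 holds, and fix $L\ge1$ and $\epsilon>0$. Consider the models satisfying Condition 1 with $p=1$ and a link having at most $L$ turning points.*

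1. *No polynomial-time estimator satisfies $\|\hat f-f\|^2\le n^{-\kappa_L-\epsilon}$ with probability at least $0.9$, for all these models and all large $n$.*
2. *No polynomial-time test distinguishes $f=0$ from $\|f\|^2\ge n^{-\kappa_L-\epsilon}$ with both error probabilities at most $0.1$, for all these models and all large $n$.*

*Both statements remain true if the response is restricted to $\{-1,1\}$. If $L\le m$, they also remain true if the errors are restricted to be standard normal and independent of the predictor.*

Condition 2 holds unless the shortest vector problem in worst-case lattices can be approximated within a polynomial factor in quantum polynomial time. Binary responses coded as $\pm1$ occur, for example, in the brain imaging application of [7].

Theorems 1–3 together determine the optimal exponents. Noise predictors can be added to the models of Theorem 3 at polynomial cost, so we have the following.

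**Corollary 2.** *Suppose Condition 2 holds. Let $p$ and $s$ be fixed powers of $n$, with the exponent of $s$ smaller than $\min(\alpha,\kappa_L)$. Consider the models satisfying Condition 1 whose links have at most $L$ turning points. The supremum of those $\gamma$ for which $\max_j\|\hat f_j-f_j\|^2\le n^{-\gamma}$ can be guaranteed with probability $0.9$, for all large $n$, equals*

$$
\alpha\ \text{ over all estimators},\qquad \min(\alpha,\kappa_L)\ \text{ over polynomial-time estimators}.
$$

When $a\ge m$, the two exponents differ exactly when $L\ge2$. For $a=m=2$ they are as follows.

| Turning points $L$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| All estimators | 4/5 | 4/5 | 4/5 | 4/5 | 4/5 |
| Polynomial time | 4/5 | 4/5 | 5/8 | 1/2 | 5/12 |

The exponent $\kappa_L$ has a simple origin. A smooth bump of width $w$ can have height $w^m$, and so squared norm $w^{2m+1}$. With $L$ turning points it can have $L-1$ vanishing moments, so its low frequency part has amplitude only $w^{m+L}$. An efficient algorithm needs that part to locate the index, and it is lost in the noise when $w^{m+L}<n^{-1/2}$. At this threshold $w^{2m+1}=n^{-\kappa_L}$. Theorem 3 shows that the high frequencies cannot be used instead, and Theorem 1 shows that no link with $L$ turning points is harder than this bump.

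## 4. Discussion

Our results give a precise answer to whether supervised projection can be both fast and optimal. It can for strong components, and for weak components with at most one turning point. For weak components with more turning points, the best efficient rate can be polynomially slower than the minimax rate. Since $\kappa_L\to0$, no polynomial rate is attainable in polynomial time uniformly over all smooth links.

Three limitations remain. First, the upper bound uses a known Gaussian design. This makes the lower bound stronger, but we have not shown that the same exponent is attainable with an unknown covariance. Second, for standard normal errors we determine the exponent only when $L\le m$ or $\kappa_L\ge\alpha$. The response variance carries information in that model, and it may permit a faster rate for larger $L$. Finally, we have not optimized the logarithmic factors or the running time. The algorithm is designed to establish the rate, and we do not report numerical experiments.

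## Appendix A: Details of the algorithm

Throughout, $n$ is large and $R=3(\log n)^{1/2}$. Let $\sigma$ be the bound on $|Y^*|$ produced by the clipping. Each of the $I+1$ sweeps receives an equal share of the sample and divides it into $2I+2$ batches, each of size of order $n/\log^2n$. Each level of step 1 of Algorithm 1 uses two batches, and steps 2 and 3 use one each. All predictors and all starting points share these batches.

*Expectations.* We estimate a vector $E[Y\Phi]$ by the median of means (see [12]). Divide the batch into $\lceil C\log n\rceil$ groups, and return the group mean whose median distance to the other group means is smallest. Suppose $|Y|\le\sigma$ and $\|E[Y\mid Z]-f\|\le1/n$, and let $\Phi$ be a function of $Z$ and fresh noise. By the inequalities of Chebyshev and Hoeffding, the estimate $\hat E$ satisfies

$$
\|\hat E-E[f\Phi]\|\le\nu\,(E\|\Phi\|^2)^{1/2},\qquad \nu=C\sigma(\log n)^{3/2}n^{-1/2}, \tag{4}
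$$

with probability at least $1-n^{-3}$.

*Step 0.* With $d=d(\delta_0)$, let $\mathcal N$ consist of the normalized nonzero points of the grid of mesh $\delta_0/(2\sqrt d)$ in $[-2,2]^d$. By (2), $\|u-P_{d(\delta)}u\|\le\delta/8$ for every $\delta$. Also $\|x/\|x\|-u\|\le2\|x-u\|$ for $x\neq0$. Hence some $v_0\in\mathcal N$ satisfies $\|v_0-u\|\le\delta_0$. Moreover $\log|\mathcal N|\le Cd\log(d/\delta_0)$. This is $o(\log n)$ because $a>1/2$. In the exhaustive version it is $O(h^{-1/a}\log n)$.

*Step 1.* Divide $[-R,R]$ into $K=\lceil24\theta^{-1}\log n\rceil$ equal intervals. Let $\Pi$ be the projection, in $L^2(\varphi)$, onto the span of their indicators. On the first batch, estimate the coefficients $E[Y\eta\,e_k(U)]$, where the $e_k$ are the normalized indicators. Let $\hat\Gamma$ be the function with these coefficients, and put $\phi=\hat\Gamma/\|\hat\Gamma\|$. On the second batch, estimate $y_0$ and $y$ separately. The new direction is the normalization of $v+\theta\hat y/\hat y_0$. If a denominator vanishes, keep $v$.

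*Step 2.* Divide $[-R,R]$ into $\lceil2R/h\rceil$ equal intervals. Consider the functions that are polynomials of degree less than $m$ on each interval and vanish elsewhere. Estimate the coefficients of the regression on $\langle v,Z\rangle$ in an orthonormal basis of this space. Clip the fitted link to $[-1,1]$ and subtract its Gaussian mean.

*Step 3.* Minimize the average of $(Y-F)^2$, plus $\lambda_n1\{F\ne0\}$, over the candidates $F$. Here $\lambda_n=C\sigma^2n^{-1}(\log n)^2\log(np|\mathcal N|)$.

These operations are matrix computations of polynomial size and one-dimensional Gaussian integrals. They use only the first $q$ scores. This proves the claim about the running time.

## Appendix B: Technical conditions and proof of Theorem 1

### B.1. Conditions

**Condition 1.**

(A) The scores are centered and jointly Gaussian with known covariance, and each $Z_j$ is a standard Gaussian sequence. The covariance matrix of every finite set of scores has its eigenvalues in $[\Lambda^{-1},\Lambda]$.

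(B) For $j\in S$, $u_j$ is a unit vector satisfying (2), where $a>1/2$ and $B\ge2$.

(C) The errors satisfy $E[\varepsilon\mid Z_1,\dots,Z_p]=0$ and $E\exp(\varepsilon^2/\sigma_0^2)\le2$, where $\sigma_0\ge3$.

(D) The links belong to $C^m(\mathbb R)$ for an integer $m\ge1$. They satisfy $|g_j^{(k)}|\le1$ for $0\le k\le m$, and $Eg_j(\xi)=0$.

Part (A) takes the place of the compatibility condition in [7]. As in that paper, the errors may be heteroscedastic. There is no assumption on the curvature of the loss near its minimum.

### B.2. Preliminaries

We write $x\lesssim y$ for $x\le Cy$, and $x\lessapprox y$ for $x\le(\log n)^Cy$. The first lemma uses the notation of Section 2.2.

**Lemma 1.** *Suppose $\tilde Y=F(Z_j)+F_1(Z_{-j})+\varepsilon+\zeta$. Assume that all terms are square integrable, $F$ is centered and 1-Lipschitz, and $\varepsilon$ has conditional mean zero given the scores. Then $Z^*\sim N(0,I_q)$ and*

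$$
\|E[Y^*\mid Z^*]-F(Z^*)\|\le e^{-J/\Lambda}+J\|\zeta\| .
$$

*Proof.* Both starting points are standard Gaussian, and the Gibbs step preserves this law. Its transition operator $Q$ is self-adjoint and satisfies

$$
Q\phi(Z_j)=E\big[E[\phi(Z_j)\mid Z_{-j}]\mid Z_j\big].
$$

Indeed, two copies of $Z_j$ that are independent given $Z_{-j}$ are jointly Gaussian with cross-covariance $C_j$.

For $\|\phi\|=1$, the construction gives $E[Y^*\phi(Z^*)]=E[\tilde Y\Psi]$, where

$$
\Psi=\sum_{t=0}^{J-1}\big\{Q^t\phi(Z_j)-E[Q^t\phi(Z_j)\mid Z_{-j}]\big\},\qquad\|\Psi\|\le J .
$$

The variable $\Psi$ is orthogonal to $F_1(Z_{-j})$ and to $\varepsilon$. Also

$$
E[F(Z_j)\Psi]=\sum_{t<J}\langle F,Q^t\phi-Q^{t+1}\phi\rangle=\langle F-Q^JF,\phi\rangle .
$$

Condition 1(A) gives $I-C_j=\operatorname{Cov}(Z_j\mid Z_{-j})\succeq\Lambda^{-1}I$. Hence $Q^JF$ is centered and has Lipschitz constant at most $(1-1/\Lambda)^J$. The Gaussian Poincaré inequality gives $\|Q^JF\|\le e^{-J/\Lambda}$. Take the supremum over $\phi$. ∎

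Let $H_k$ be the orthonormal Hermite polynomials, and write $g=\sum_{k\ge1}c_kH_k$. Let $T_\rho g(x)=Eg(\rho x+(1-\rho^2)^{1/2}\xi)$, so that $T_\rho H_k=\rho^kH_k$. Define

$$
\mathcal E(\delta)=\sum_kc_k^2\{1-(1-\delta^2)^k\},\qquad D(\delta)^2=\|T_{\sqrt{1-\delta^2}}\,g'\|^2=\sum_kkc_k^2(1-\delta^2)^{k-1}.
$$

If $\|v-u\|\le\delta<1$, then $r=\langle u,v\rangle\ge(1-\delta^2)^{1/2}$. Consequently

$$
\|f-T_rg(\langle v,Z\rangle)\|^2\le\mathcal E(\delta)\le\delta^2\|g'\|^2\le\delta^2. \tag{5}
$$

Thus $\mathcal E(\delta)$ bounds the error from using an inexact direction. The next lemma shows that $\delta D$ measures the signal available for correcting that direction. This quantity plays a similar role in [21].

**Lemma 2.** *Suppose $\|v-u\|\le\delta\le\delta_0$, $P_dv=v$, and*

$$
\delta D(2\theta)\ge400\,\nu\,(K+d)^{1/2}. \tag{6}
$$

*If (4) holds for the three estimates used in the update, then the new direction is within $\delta/2$ of $u$.*

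*Proof.* We have $\Gamma=T_\rho g'$ with $\rho=r\bar\theta$, and $1-4\theta^2\le\rho^2\le1-\theta^2$. Hence $\|\Gamma\|\ge D(2\theta)$. Splitting the Hermite series at $k_0=4\theta^{-2}\log n$ gives

$$
\|\Gamma'\|^2\le k_0(\|\Gamma\|^2+n^{-4}).
$$

Each of the $K$ intervals has squared length at most $1/(4k_0)$, and $\varphi$ varies on it by a factor of at most $e$. Apply the Poincaré inequality on each interval, and use $|\Gamma|\le1$ outside $[-R,R]$. This gives $\|\Gamma-\Pi\Gamma\|^2\le\|\Gamma\|^2/4+n^{-4}$. Since (6) implies $\|\Gamma\|\ge n^{-1/2}$, it follows that $\|\Pi\Gamma\|\ge\|\Gamma\|/2$.

By (3), (4), (6) and $r\ge1/2$,

$$
\|\hat\Gamma-r\theta\Pi\Gamma\|\le\nu\sqrt K\le\|r\theta\Pi\Gamma\|/100 .
$$

Therefore $\mu=\langle\phi,\Gamma\rangle\ge\|\Pi\Gamma\|/2\ge D(2\theta)/4$, and so $\delta\mu\ge100\nu\sqrt d$.

Next, $y_0=r\theta\mu\ge\theta\mu/2$ and $y=\mu(P_du-rv)$, so that $\|y\|\le\mu\delta$. By (4), $|\hat y_0-y_0|\le\nu$ and $\|\hat y-y\|\le\nu\sqrt d$. In particular $\hat y_0\ge\theta\mu/4$. Since $\delta\le\theta$,

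$$
\theta\Big\|\frac{\hat y}{\hat y_0}-\frac y{y_0}\Big\|\le\frac{4\nu\sqrt d}{\mu}+\frac{8\nu\delta}{\theta\mu}\le\frac\delta8 .
$$

Thus $r(v+\theta\hat y/\hat y_0)$ is within $\delta/8$ of $P_du$, and within $\delta/4$ of $u$. Normalization at most doubles this distance. ∎

It remains to show that the error is already small when (6) fails. The next two lemmas do this, and they are the only place where the turning points enter. For monotone links, a related inequality is proved in [21]. Interpolating at sign changes, as we do below, is a classical device in the theory of moments [14].

**Lemma 3.** *Let $L\ge1$ and $\kappa=\kappa_L$. Suppose $F\in C^m(\mathbb R)$ has at most $L$ turning points, $F$ and $F'$ are bounded, and $|F^{(m)}|\le M$ with $M>0$. Put $\tau^2=\sum_{k=1}^{L+1}\{EF(\xi)H_k(\xi)\}^2$. Then*

$$
\min_b\int_{-1}^1(F(t)-b)^2\,dt\lesssim\tau^2+M^{2-2\kappa}\tau^{2\kappa}.
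$$

*Proof.* Integration by parts gives $E[F'H_{k-1}]=\sqrt k\,E[FH_k]$. Hence, for each polynomial $P$ of degree at most $L$, $|E[F'P]|$ is at most a constant times $\tau$ times the largest absolute coefficient of $P$.

There are at most $L$ distinct points $t_i$ such that $F'(t)\prod_i(t-t_i)$ has constant sign. Put

$$
A_1(t)=\prod_{|t_i|\le4}(t-t_i),\qquad A_2(t)=\prod_{|t_i|>4}(1-t/t_i).
$$

These polynomials have bounded coefficients, so $E|F'A_1A_2|=|E[F'A_1A_2]|\lesssim\tau$.

Let $G\in C^L$ be supported in $[-3,3]$. Put $\psi=G/(\varphi A_2)$ on that interval and $\psi=0$ elsewhere. Since $A_2\ge4^{-L}$ on $[-3,3]$, we have $\|\psi\|_{C^L}\lesssim\|G\|_{C^L}$. Let $P$ be the Lagrange interpolant of $\psi$ at the roots of $A_1$, with $P=0$ if there are none. Newton's formula shows that the coefficients of $P$ are $O(\|\psi\|_{C^L})$, and that $|\psi-P|\le\|\psi\|_{C^L}|A_1|$ on the whole line. Therefore

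$$
\Big|\int F'G\Big|\le|E[F'A_2P]|+E|F'A_2(\psi-P)|\lesssim\tau\|G\|_{C^L}.
$$

Fix a smooth probability density $\chi_0$ supported in $[-1,1]$, and put $\bar F=F-\int F\chi_0$. For $\chi\in C^{L-1}$ supported in $[-3,3]$, apply the last bound to the compactly supported antiderivative of $\chi-\chi_0\int\chi$. This gives

$$
\Big|\int\bar F\chi\Big|\lesssim\tau\|\chi\|_{C^{L-1}}. \tag{7}
$$

Let $\mathcal K$ be a smooth kernel supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,m-1$. For $0<w\le1$, put $\mathcal K_w(t)=w^{-1}\mathcal K(t/w)$ and $F_w=\bar F*\mathcal K_w$. Taylor's theorem gives $|\bar F-F_w|\lesssim Mw^m$.

Apply (7) first to translates of the reflected kernel. Then apply it to convolutions of that kernel with unit vectors of $L^2[-1,1]$, using $\int(\mathcal K_w^{(i)})^2\lesssim w^{-2i-1}$. We obtain

$$
\sup_{[-2,2]}|F_w|\lesssim\tau w^{-L},\qquad\int_{-1}^1F_w^2\lesssim\tau^2w^{1-2L}.
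$$

Put $N=\tau w^{-L}+Mw^m$. Then $|\bar F|\lesssim N$ on $[-2,2]$. Because $F$ has at most $L+1$ monotone pieces, its total variation on $[-2,2]$ is also $O(N)$. Hence $\int_{-1}^1|\bar F-F_w|\lesssim wN$, and so $\int_{-1}^1(\bar F-F_w)^2\lesssim wN^2$. Altogether,

$$
\int_{-1}^1\bar F^2\lesssim\tau^2w^{1-2L}+M^2w^{2m+1}.
$$

Take $w=\min\{1,(\tau/M)^{1/(m+L)}\}$, or let $w\to0$ if $\tau=0$. ∎

**Lemma 4.** *Suppose $g$ satisfies Condition 1(D) and has at most $L\ge1$ turning points. For $0<\delta\le(\log n)^{-1/2}$, put $\mathcal V=\delta^2D(2\delta)^2$. Then, with $\kappa=\kappa_L$,*

$$
\mathcal E(\delta)\lessapprox\mathcal V+\delta^{2m(1-\kappa)}\mathcal V^\kappa+n^{-4}.
$$

*Proof.* Put $\delta'=4\delta$ and $\delta''=\delta'/R$. Let $\rho'=(1-\delta'^2)^{1/2}$ and $\rho''=(1-\delta''^2)^{1/2}$. Define

$$
W(x)=\min_b\int_{-1}^1\{g(x+\delta't)-b\}^2dt\le2 .
$$

As a function of $\delta^2$, $\mathcal E$ is concave and vanishes at zero. Therefore $\mathcal E(\delta)\le R^2\mathcal E(\delta'')$. Separating the event $|\xi|>R$ gives

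$$
\mathcal E(\delta'')=E\operatorname{Var}\{g(\rho''\xi'+\delta''\xi)\mid\xi'\}\lesssim R\,EW(\rho''\xi')+n^{-4}.
$$

On $[-R,R]$, the density of $\rho''\xi'$ is at most $\exp(R^2\delta'^2)\le e^{144}$ times that of $\rho'\xi'$. Hence $EW(\rho''\xi')\lesssim EW(\rho'\xi')+n^{-4}$.

Apply Lemma 3 to $F_x(t)=g(\rho'x+\delta't)$, with $M=\delta'^m$, and write $\tau(x)$ for the corresponding value of $\tau$. Jensen's inequality gives

$$
EW(\rho'\xi')\lesssim E\tau(\xi')^2+\delta^{2m(1-\kappa)}\{E\tau(\xi')^2\}^\kappa .
$$

Finally, the Hermite addition formula gives

$$
E\tau(\xi')^2=\sum_{k=1}^{L+1}\sum_{i\ge k}c_i^2\binom ik\delta'^{2k}(1-\delta'^2)^{i-k}\lesssim\sum_ic_i^2\,i\delta'^2(1-\delta'^2/4)^{i-1}=16\,\mathcal V .
$$

In the inequality we used $1-x\le(1-x/4)e^{-3x/4}$ and the boundedness of $x^{k-1}e^{-3x/4}$ for $x\ge0$. ∎

### B.3. Main body of the proof

Since $\kappa_1>\alpha$, we may assume $L\ge1$. We first analyze Algorithm 1.

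**Proposition 1.** *Let $Z$ be a standard Gaussian sequence, let $|Y|\le\sigma$ with $\sigma\ge2$, and suppose $\|E[Y\mid Z]-f\|\le1/n$. If $f$ is a nonzero component as in Theorem 1, then Algorithm 1 gives $\|\hat f-f\|^2\lessapprox\sigma^2r_n$, with probability $1-O(n^{-3}\log n)$. If $f=0$, then $\hat f=0$ with probability at least $1-1/(pn^3)$. The same holds for the exhaustive version, with the corresponding $r_n$ and no restriction on the shape or size of $f$.*

*Proof.* The definition of $\alpha$ gives

$$
h^{2m}=n^{-\alpha},\qquad (h^{-1}+h^{-1/a})/n\le2n^{-\alpha}. \tag{8}
$$

Suppose $f\ne0$, and follow the iterates from a point $v_0$ with $\|v_0-u\|\le\delta_0$. Let $i$ be the first level at which (6) fails, or let $i=I$ if it never fails. This index is not random. Put $\delta=\delta_i$. Lemma 2 and a union bound give $\|v_i-u\|\le\delta$ with the stated probability.

We claim that $\mathcal E(\delta)\lessapprox\sigma^2r_n$. If $i=I$, this follows from (5). Otherwise the failure of (6) gives

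$$
\delta^2D(2\theta)^2\lessapprox\sigma^2(\theta^{-1}+\delta^{-1/a})/n . \tag{9}
$$

*Case (i): $\delta\le h$.* Here $\theta=h$. Split the series $\|g'\|^2=\sum kc_k^2$ at $k=h^{-2}$, and use

$$
\sum_kk(k-1)\cdots(k-m+1)c_k^2=\|g^{(m)}\|^2\le1 .
$$

This gives $\|g'\|^2\lesssim D(2h)^2+h^{2m-2}$. By (5), (8) and (9),

$$
\mathcal E(\delta)\lessapprox\sigma^2\big\{\min(\delta^2,\delta^{-1/a}/n)+n^{-\alpha}\big\}\lesssim\sigma^2n^{-\alpha}.
$$

This is the only case that arises in the exhaustive version.

*Case (ii): $\delta>h$ and $\|g\|\ge(\log n)^{-1/2}$.* Since $\sum kc_k^2\le1$, the coefficients with $k\le2\log n$ account for at least $1/(2\log n)$ of $\|g\|^2$. Hence $D(2\delta)^2\gtrsim1/\log n$. Now (5), (8) and (9) give $\mathcal E(\delta)\le\delta^2\lessapprox\sigma^2n^{-\alpha}$.

*Case (iii): $\delta>h$ and $g$ has at most $L$ turning points.* Put $b=\max(1,1/a)$. Lemma 4 and (9) give

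$$
\mathcal E(\delta)\lessapprox\sigma^2\big\{\delta^{-b}/n+\delta^{2m(1-\kappa_L)}(\delta^{-b}/n)^{\kappa_L}\big\}.
$$

The first term in braces is $O(n^{-\alpha})$ by (8). The second is a power of $\delta$, so its maximum over $[h,1]$ is attained at an endpoint. It equals $n^{-\kappa_L}$ at $\delta=1$, and it is $O(n^{-\alpha})$ at $\delta=h$ by (8). This proves the claim.

For $v=v_i$, the function $T_rg$ and its $m$th derivative are bounded by one. Its squared distance from the space used in step 2 is therefore $O(h^{2m}+n^{-4})$. That space has dimension $O(R/h)$, so (4) bounds the squared estimation error by $C\nu^2R/h$. Clipping and centering do not increase the distance to $f$. In view of (5), some candidate $F_0$ satisfies $\|F_0-f\|^2\lessapprox\sigma^2r_n$.

It remains to analyze step 3. Put $\bar f=E[Y\mid Z]$, and let $\hat\ell(F)$ be the batch average of $(Y-F)^2-(Y-\bar f)^2$. Every candidate is bounded by 2. Hence the summands are $O(\sigma^2)$, with mean $\|F-\bar f\|^2$ and variance $O(\sigma^2\|F-\bar f\|^2)$. By Bernstein's inequality, with probability at least $1-1/(pn^3)$, all candidates satisfy

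$$
\big|\hat\ell(F)-\|F-\bar f\|^2\big|\le\tfrac12\|F-\bar f\|^2+\tfrac14\lambda_n .
$$

It follows that $\|\hat f-\bar f\|^2\le3\|F_0-\bar f\|^2+3\lambda_n$. The bounds on $|\mathcal N|$ and (8) give $\lambda_n\lessapprox\sigma^2r_n$ in both versions, which proves the error bound.

If $f=0$, the criterion is at most $\frac32n^{-2}+\lambda_n/4$ at zero and at least $3\lambda_n/4$ at every other candidate. So zero is selected. ∎

*Proof of Theorem 1.* We use Theorem 1(i) of [5]. It states that if $N_1,\dots,N_s$ are jointly Gaussian vectors, each standard, whose joint covariance is at most $\Lambda I$, then

$$
E\prod_kG_k(N_k)\le\prod_k\{EG_k(N_k)^\Lambda\}^{1/\Lambda}
$$

for all nonnegative measurable $G_k$.

Condition on the earlier sweeps and put $\Delta_k=f_k-\hat f_k$. Each $\Delta_k$ is centered, is bounded by 3, and depends on at most two linear forms in $Z_k$. Thus, for any set of predictors and $|t|\le1/(3\Lambda)$,

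$$
Ee^{t\sum\Delta_k}\le\prod_k(Ee^{\Lambda t\Delta_k})^{1/\Lambda}\le\exp\Big(\Lambda t^2\sum_k\|\Delta_k\|^2\Big). \tag{10}
$$

Expanding the first inequality at $t=0$ also gives $\|\sum\Delta_k\|^2\le\Lambda\sum\|\Delta_k\|^2$. So conclusion 3 follows from conclusions 1 and 2.

We show by induction that, at the start of sweep $\ell$, all fits outside $S$ vanish and $1+\sum_k\|\Delta_k\|^2\le V_\ell$. This holds for $\ell=0$ because $1+s\le n$.

Assume it holds for $\ell$. The $j$th partial residual is $f_j+\sum_{k\ne j}\Delta_k+\varepsilon$. By (10) and Condition 1(C), this residual divided by $V_\ell^{1/2}$ has uniformly exponential tails. For a large enough clipping constant, clipping therefore changes it by at most $n^{-2}$ in $L^2$.

Put $F_k=E[f_k\mid P_qZ_k]$. This function is centered and 1-Lipschitz. The Poincaré inequality and (2) give $\|f_k-F_k\|\le Bq^{-a}\le Bn^{-3}$. Lemma 1 thus applies with $F=F_j$ and $\|\zeta\|\le(B+1)n^{-2}$.

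Extend $Z^*$ to an infinite sequence by appending independent standard normal variables. The pairs $(Z^*,Y^*)$ then satisfy the assumptions of Proposition 1, with $f=f_j$ and $\sigma\lesssim V_\ell^{1/2}\log^2n$. Except with probability $O(n^{-2}\log n)$, the new fits vanish outside $S$ and satisfy

$$
\max_j\|\Delta_j\|^2\le V_\ell\,r_n(\log n)^{C'}. \tag{11}
$$

For $C$ large enough, the assumption on $s$ gives $1+\sum_j\|\Delta_j\|^2\le1+V_\ell/4\le V_{\ell+1}$. This completes the induction. In the last sweep $V_I=2$, so (11) gives conclusion 2. The total failure probability is $O(n^{-2}\log^2n)\le1/n$. ∎

## Appendix C: Technical conditions and proofs of Theorems 2–3

### C.1. Conditions

We use the continuous learning with errors (CLWE) problem of Bruna, Regev, Song and Tang [2]. Fix a positive integer $A$, and draw $v$ uniformly from the unit sphere of $\mathbb R^d$. A *planted* sample is a pair $(z,y)$ with

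$$
z\sim N(0,I_d),\qquad y=\sqrt d\,\langle v,z\rangle+e\pmod 1,
$$

where $e\sim N(0,d^{-2A})$ is independent of $z$. In a *null* sample, $y$ is uniform on $[0,1)$ and independent of $z$.

**Condition 2.** For every fixed $A$, no randomized algorithm using time and samples polynomial in $d$ distinguishes planted from null samples, for all large $d$, with acceptance probabilities differing by at least $1/2$.

In the normalization of [2], our parameters are $\gamma=(2\pi d)^{1/2}$ and $\beta=(2\pi)^{1/2}d^{-A}$. Corollary 3.2 of that paper treats $\gamma\ge2\sqrt d$ with $\gamma/\beta$ polynomially bounded. It gives a polynomial-time quantum reduction to CLWE from the worst-case lattice problems GapSVP and SIVP, with approximation factor $\tilde O(d/\beta)$. Condition 2 therefore follows from the quantum hardness of either problem for polynomial approximation factors. Classical reductions from the ordinary learning with errors problem to CLWE are given in [10].

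### C.2. Proof of Theorem 2

Take independent predictors and standard normal errors. The Kullback–Leibler divergence between two models is then $n/2$ times the squared distance between their regression functions.

We treat the three rates $\Delta^2=n^{-2m/(2m+1)}$, $n^{-2a/(2a+1)}$ and $n^{-1}\log p$ separately. By Fano's inequality [19], it suffices to give for each a family of $M\to\infty$ models with $\log M\gtrsim n\Delta^2$ and mutual distances of order $\eta\Delta$, where $\eta$ is an arbitrarily small constant. Let $g_0=c\tanh$, with $c$ small enough that $g_0$ and its first $m$ derivatives are bounded by $1/2$.

For the first rate, take $u=(1,0,\dots)$ and $w=n^{-1/(2m+1)}$. Add to $g_0$ disjoint smooth bumps of width $w$ and height $\eta w^m$ in $[0,1]$, reflected so that the link stays odd. Switch the bumps on or off according to a Varshamov–Gilbert code. For small $\eta$ all these links are increasing.

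For the second, take $g=g_0$, $d=\lceil n^{1/(2a+1)}\rceil$ and $\delta=\eta d^{-a}$. Let $u=((1-\delta^2)^{1/2},\delta v,0,\dots)$, with $v$ ranging over a Varshamov–Gilbert code in $\{\pm d^{-1/2}\}^d$. These vectors satisfy (2). The squared distance between two regression functions is $2\sum_kc_k^2(1-\langle u,u'\rangle^k)$, which lies between $c_1^2\|u-u'\|^2$ and $\|u-u'\|^2$.

The third rate matters only when $\log p\ge n^{1-\alpha}$. In that case take the $p$ models with single component $\eta(\log p/n)^{1/2}g_0(Z_{j1})$, for $j=1,\dots,p$. ∎

### C.3. Preliminaries for Theorem 3

Put

$$
n=d^A,\qquad\delta=(d+1)^{-a},\qquad u=\big((1-\delta^2)^{1/2},\delta v,0,\dots\big),\qquad\Omega=2\pi d^{3/2}/\delta ,
$$

where $A$ is large enough that $\Omega<n$. The vector $u$ satisfies Condition 1(B).

Integer multiples of $y$ give access only to periodic links, as in [18]. The next lemma reaches a continuum of frequencies by a slight dilation of $z$, which is then corrected by rejection sampling.

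**Lemma 5.** *Let $\mathsf m$ be a probability measure on $[\Omega,n]$ that can be sampled in polynomial time, and let $\vartheta\in\mathbb R$. Without knowing $v$, and using at most four CLWE samples on average, one can generate a pair $(Z,W)$ such that $Z$ is a standard Gaussian sequence and $|W|\le e^{2\pi^2}$. In the planted case,*

$$
E[W\mid Z]=\int\cos(\omega\langle u,Z\rangle+\vartheta)\,\mathsf m(d\omega),
$$

*and in the null case $E[W\mid Z]=0$.*

*Proof.* Draw $\omega$ from $\mathsf m$. Put $x=\omega\delta/(2\pi\sqrt d)$, $k=\lceil x\rceil$ and $\lambda=x/k$. Then $d\le k\le n$ and $1-1/d\le\lambda\le1$.

Take a CLWE sample $(z,y)$, set $z'=z/\lambda$, and accept it with probability $\exp\{-(1-\lambda^2)\|z'\|^2/2\}$. Repeat until a sample is accepted. The density of $z'$ multiplied by this probability is $\lambda^d$ times the standard Gaussian density. So the acceptance rate is $\lambda^d\ge1/4$, and an accepted $z'$ is standard Gaussian whatever the value of $\omega$. Acceptance does not affect the law of $e$, or that of a null $y$.

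Let $Z=(Z_1,z',\dots)$, where the other coordinates are fresh standard normal variables, generated when needed. Put

$$
W=e^{2\pi^2k^2/n^2}\cos\{\omega(1-\delta^2)^{1/2}Z_1+2\pi ky+\vartheta\}.
$$

In the planted case, $2\pi ky\equiv\omega\delta\langle v,z'\rangle+2\pi ke$ modulo $2\pi$. Averaging over $e\sim N(0,n^{-2})$ cancels the exponential factor and leaves $\cos(\omega\langle u,Z\rangle+\vartheta)$. Since $\omega$ is independent of $Z$, averaging over $\omega$ gives the stated formula. In the null case, averaging over $y$ gives zero. ∎

### C.4. Main body of the proof of Theorem 3

Write $\kappa=\kappa_L$. Decreasing $\epsilon$ only strengthens the theorem, so assume $\epsilon<1-\kappa$. Choose $A$ so that $\Omega^L\le n^{\epsilon/8}$ for all large $d$.

*The link.* Put

$$
w=n^{-(1+\epsilon/2)/(2m+2L)},\qquad g_0(t)=c\,w^m\varphi^{(L-1)}(t/w),\qquad g=g_0-Eg_0(\xi).
$$

For a small constant $c$, the link $g$ satisfies Condition 1(D). It has $L$ turning points, because $\varphi^{(L)}$ has $L$ simple zeros. Fourier inversion gives

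$$
g_0(t)=\int_0^\infty\varrho(\omega)\cos(\omega t+\vartheta)\,d\omega,\qquad\varrho(\omega)=\frac c\pi w^{m+L}\omega^{L-1}e^{-w^2\omega^2/2},
$$

where $\vartheta=(L-1)\pi/2$. In particular $\int\varrho\lesssim w^m$ and $|Eg_0(\xi)|\lesssim w^{m+L}$. Therefore

$$
\|g\|^2\asymp w^{2m+1}=n^{-\kappa(1+\epsilon/2)}\gg n^{-\kappa-\epsilon}\ge n^{-1}. \tag{12}
$$

Let $g_*$ be the same Fourier integral restricted to $[\Omega,n]$. The frequencies above $n$ contribute an exponentially small amount, because $wn\ge n^{1/2}$. Hence

$$
\sup_t|g(t)-g_*(t)|\lesssim w^{m+L}\Omega^L\le n^{-1/2-\epsilon/8}. \tag{13}
$$

Put $f=g(\langle u,Z\rangle)$ and $f_*=g_*(\langle u,Z\rangle)$.

*Simulating the regression.* Apply Lemma 5 with $\mathsf m$ proportional to $\varrho$ on $[\Omega,n]$, which is a truncated and rescaled chi distribution. Multiply $W$ by $\int_\Omega^n\varrho$. Now $|W|\lesssim w^m$, and $E[W\mid Z]$ equals $f_*$ in the planted case and zero in the null case. We stop each rejection sampler after $n$ trials, which changes the law of polynomially many pairs by an exponentially small amount.

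For binary responses, draw $Y\in\{-1,1\}$ with mean $W$. In the null case this gives the binary model with regression function zero. In the planted case it gives the binary model with regression function $f_*$. By (13), the squared Hellinger distance between one such observation and one from the binary model with regression function $f$ is $o(1/n)$. Thus the two samples of size $n$ are at total variation distance $o(1)$. The errors of the binary model satisfy Condition 1(C).

For normal errors, draw $Y$ from the density $\varphi(y)\{1+Wy\,1(|y|\le\log n)\}$. In the null case $Y$ is standard normal and independent of $Z$. In the planted case its density given $Z$ has the same form with $f_*$ in place of $W$, and it is at least $\varphi/2$. For a real number $x$ with $|x|\le1$,

$$
\int\{e^{xy-x^2/2}-1-xy\}^2\varphi(y)\,dy=e^{x^2}-1-x^2\le x^4 .
$$

So the squared Hellinger distance to an observation from the model $Y=f+\xi$ is at most

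$$
C\,\{\|f-f_*\|^2+Ef^4\}+o(1/n).
$$

Here $Ef^4\lesssim w^{4m+1}$, which is $o(1/n)$ when $L\le m$. Again the two samples of size $n$ are at total variation distance $o(1)$.

*Testing.* By (12), a test as in part 2 of the theorem, applied to the simulated sample, would distinguish planted from null samples with advantage $0.8-o(1)$. Since $n=d^A$, it would run in time polynomial in $d$. This contradicts Condition 2.

*Estimation.* Suppose an estimator as in part 1 exists. Apply it to the simulated sample and clip $\hat f$ to $[-1,1]$, which does not increase its error. Generate $n^3$ further pairs $(Z,W)$. Declare the samples planted if the average of $W\hat f(Z)$ exceeds $\|g\|^2/2$. Given $\hat f$, this average has standard deviation $O(n^{-3/2})=o(\|g\|^2)$.

In the null case its conditional mean is zero. In the planted case, (12) and (13) show that, with probability at least $0.9-o(1)$, both $\|\hat f-f\|$ and $\|f_*-f\|$ are $o(\|g\|)$. The conditional mean is then $\langle f_*,\hat f\rangle=(1+o(1))\|g\|^2$. The resulting polynomial-time test has advantage at least $0.9-o(1)$, which again contradicts Condition 2. ∎

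## References

[1] Breiman, L. and Friedman, J. H. (1985). Estimating optimal transformations for multiple regression and correlation. *J. Amer. Statist. Assoc.* **80** 580–598.

[2] Bruna, J., Regev, O., Song, M. J. and Tang, Y. (2021). Continuous LWE. In *STOC 2021*. arXiv:2005.09595.

[3] Candès, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: "model-X" knockoffs for high dimensional controlled variable selection. *J. R. Stat. Soc. Ser. B* **80** 551–577.

[4] Chen, D., Hall, P. and Müller, H.-G. (2011). Single and multiple index functional regression models with nonparametric link. *Ann. Statist.* **39** 1720–1747.

[5] Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* **280** 643–689.

[6] Damian, A., Pillaud-Vivien, L., Lee, J. D. and Bruna, J. (2024). Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.

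[7] Fan, Y., James, G. M. and Radchenko, P. (2015). Functional additive regression. *Ann. Statist.* **43** 2296–2325.

[8] Gaïffas, S. and Lecué, G. (2007). Optimal rates and adaptation in the single-index model using aggregation. *Electron. J. Stat.* **1** 538–573.

[9] Gregory, K., Mammen, E. and Wahl, M. (2021). Statistical inference in sparse high-dimensional additive models. *Ann. Statist.* **49** 1514–1536.

[10] Gupte, A., Vafa, N. and Vaikuntanathan, V. (2022). Continuous LWE is as hard as LWE & applications to learning Gaussian mixtures. In *FOCS 2022*. arXiv:2204.02550.

[11] Hristache, M., Juditsky, A. and Spokoiny, V. (2001). Direct estimation of the index coefficient in a single-index model. *Ann. Statist.* **29** 595–623.

[12] Hsu, D. and Sabato, S. (2016). Loss minimization and parameter estimation with heavy tails. *J. Mach. Learn. Res.* **17**(18) 1–40.

[13] Kakade, S., Kalai, A. T., Kanade, V. and Shamir, O. (2011). Efficient learning of generalized linear and single index models with isotonic regression. arXiv:1104.2018.

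[14] Karlin, S. and Studden, W. J. (1966). *Tchebycheff Systems: With Applications in Analysis and Statistics*. Interscience, New York.

[15] Lanteri, A., Maggioni, M. and Vigogna, S. (2022). Conditional regression for single-index models. *Bernoulli* **28** 3051–3078.

[16] Peng, Z., Zhu, L. and Xie, Y. (2026). Efficient first-order methods for estimating generalized additive index models. arXiv:2605.29112.

[17] Raskutti, G., Wainwright, M. J. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. *J. Mach. Learn. Res.* **13** 389–427.

[18] Song, M. J., Zadik, I. and Bruna, J. (2021). On the cryptographic hardness of learning single periodic neurons. In *NeurIPS 2021*. arXiv:2106.10744.

[19] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

[20] Wang, P., Zarifis, N., Diakonikolas, I. and Diakonikolas, J. (2025). Robustly learning monotone single-index models. arXiv:2508.04670.

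[21] Zarifis, N., Wang, P., Diakonikolas, I. and Diakonikolas, J. (2025). Robustly learning monotone generalized linear models via data augmentation. In *COLT 2025*. arXiv:2502.08611.
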